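\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{Main}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hZ}{\widehat{Z}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[A short proof of factorization]{A short proof of factorization in generalized Calogero-Moser spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

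\begin{abstract}
\noindent We deduce Bellamy's factorization theorem for the Etingof-Ginzburg sheaf directly from the defining relations of the rational Cherednik algebra and the PBW theorem. The proof needs neither the Bezrukavnikov-Etingof isomorphism, nor Dunkl operators, nor the Satake isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

In this note we give a short proof of a theorem of Bellamy, \cite[Corollary 3.3 and Theorem 3.5]{B1}, on the rational Cherednik algebra $H_{0,\bc}(W)$ of a complex reflection group $W \subset GL(\h)$. The spectrum $X_{\bc}(W)$ of the centre of this algebra is the \textit{generalized Calogero-Moser space}. It comes with a morphism $\pi_W : X_{\bc}(W) \rightarrow \h/W$ and with the \textit{Etingof-Ginzburg sheaf} $\cR[W]$, whose module of global sections is $H_{0,\bc}(W)\e$ (the notation is explained in Sections \ref{sec:algebra} and \ref{sec:sheaf}). The theorem describes both over the orbit of a point $b \in \h$ in terms of the stabilizer $W_b$.

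\begin{Main}
There are an isomorphism of schemes
\begin{equation}\label{eq:intro}
\Phi : \pi_W^{-1}(b) \stackrel{\sim}{\longrightarrow} \pi_{W_b}^{-1}(0)
\end{equation}
and an isomorphism of $W$-equivariant sheaves
\begin{displaymath}
\Phi_* \left( \cR[W]|_{\pi_W^{-1}(b)} \right) \simeq \Ind_{W_b}^{W} \cR[W_b]|_{\pi_{W_b}^{-1}(0)} .
\end{displaymath}
\end{Main}

\noindent For $W = S_n$ this was conjectured by Etingof and Ginzburg, \cite[11.27]{EG}. Our argument also covers the particular map $\Phi$ used in \cite{B1}; see Remark \ref{rem:compare}.

The proof in \cite{B1} starts from the isomorphism of completed algebras due to Bezrukavnikov and Etingof, \cite[Theorem 3.2]{BE}, an analogue of a theorem of Lusztig, \cite[Theorem 8.6]{L}. It passes to the fibres by a Jacobian calculation, which relies on Chevalley's theorem and on two theorems of Steinberg, and then to the centres by the Satake isomorphism. In \cite{BE} the isomorphism is justified by a direct computation, which is omitted, and by a sketch using Dunkl operators. Detailed arguments with Dunkl operators, at $t = 1$, were given by Wilcox, \cite[Section 2]{Wi}, and by Griffeth, Gusenbauer, Juteau and Lanini, \cite[Section 3]{GGJL}. The latter is the work closest to ours. It replaces the centralizer algebra of \cite{BE} by the corner cut out by an idempotent $\ep$, and compares $\ep y \ep$, for $y \in \h$, with a Dunkl operator of the parabolic subgroup.

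We use the same kind of corner. The simplification is that the elements $\ep y \ep$ satisfy the defining relations for $W_b$ as they stand, and that this can be seen without any model by differential operators. The one point at issue is that they commute. This holds because each off-diagonal block of $y$ depends on a single linear coordinate of $y$ (Lemma \ref{lem:block}). The Jacobian calculation is replaced by taking invariants in a product of rings. In place of the Satake isomorphism we use the fact, noted in \cite[Section 3]{B2}, that the centre commutes with completion. The PBW theorem is the only result on Cherednik algebras that the proof assumes.

\section{The rational Cherednik algebra}\label{sec:algebra}

\subsection{Definitions and notation}

Let $\h$ be a finite dimensional complex vector space and $W \subset GL(\h)$ a finite group; we shall not need $W$ to be generated by its set $\cS$ of reflections. Fix a $W$-invariant Hermitian inner product on $\h$. For $s \in \cS$, let $\alpha_s \in \h^*$ and $\alpha_s^\vee \in \h$ span the images of $s - 1$, with $\alpha_s(\alpha_s^\vee) = 2$. As $s$ is unitary, its fixed hyperplane is
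\begin{equation}\label{eq:perp}
\ker \alpha_s = (\alpha_s^\vee)^\perp .
\end{equation}
Given a conjugation invariant function $\bc : \cS \rightarrow \C$, the algebra $H = H_{0,\bc}(W)$ is $T(\h \oplus \h^*) \rtimes W$ modulo the relations
\begin{equation}\label{eq:rel}
[x,x'] = 0, \qquad [y,y'] = 0, \qquad [y,x] = \sum_{s \in \cS} \bc(s) \, \alpha_s(y) \, x(\alpha_s^\vee) \, s,
\end{equation}
where $x,x' \in \h^*$ and $y,y' \in \h$. We write $Z$ for its centre and put $\e = |W|^{-1} \sum_{w \in W} w$. The PBW theorem, \cite[Theorem 1.3]{EG}, states that multiplication is a bijection
\begin{equation}\label{eq:pbw}
\C[\h] \otimes \Sym \h \otimes \C W \stackrel{\sim}{\longrightarrow} H .
\end{equation}

Define $\lambda_s$ by $s(\alpha_s) = \lambda_s \alpha_s$. For $y \in \h$ and $f \in \C[\h]$ we have the standard formula
\begin{equation}\label{eq:comm}
[y,f] = \sum_{s \in \cS} \alpha_s(y) \, D_s(f) \, s, \qquad D_s(f) := \frac{2 \bc(s)}{1 - \lambda_s} \cdot \frac{f - s(f)}{\alpha_s} \in \C[\h] .
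\end{equation}
Indeed, both sides satisfy the Leibniz rule in $f$, and they agree on $\h^*$ by (\ref{eq:rel}). The operators $D_s$ are $\C[\h]^W$-linear and vanish on $\C[\h]^W$. In particular $\C[\h]^W \subseteq Z$.

\subsubsection{Parabolic subgroups}

Fix $b \in \h$. A prime on $H$, $Z$ or $\e$ will indicate that $W$ has been replaced by the stabilizer $W_b$, acting on the same space $\h$, and $\bc$ by its restriction to $\cS \cap W_b$. A point $p \in \h$ defines maximal ideals $\mathfrak{m}(p) \subset \C[\h]^W$ and $\mathfrak{n}(p) \subset \C[\h]^{W_b}$. Since $W_b$ fixes $b$, the translation
\begin{equation}\label{eq:tau}
\tau : \quad x \mapsto x + x(b), \qquad y \mapsto y, \qquad w \mapsto w
\end{equation}
is an automorphism of $H'$. It carries $\mathfrak{n}(b)$ onto $\mathfrak{n}(0)$.

\subsection{Completing at an orbit}

Let $R$ be the completion of $\C[\h]^W$ at $\mathfrak{m}(b)$, a local ring with maximal ideal $\mathfrak{m}(b)R$. For a $\C[\h]^W$-module $M$ put $\widehat{M} = R \otimes_{\C[\h]^W} M$, so that
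\begin{equation}\label{eq:fibre}
\widehat{M} / \mathfrak{m}(b) \widehat{M} = M / \mathfrak{m}(b) M .
\end{equation}
We define $R'$, $\hH'$ and $\hZ'$ in the same way from $\C[\h]^{W_b}$ and $\mathfrak{n}(b)$. Recall that $R$ is flat over $\C[\h]^W$, and that $\widehat{M}$ is the $\mathfrak{m}(b)$-adic completion of $M$ when $M$ is finitely generated, \cite[Theorem 7.2]{E}. Hence the Chinese remainder theorem gives
\begin{displaymath}
\cO := \widehat{\C[\h]} = \prod_{p \in W \cdot b} \cO_p ,
\end{displaymath}
where $\cO_p$ is the ring of formal power series on $\h$ at $p$. By $R$-linearity, (\ref{eq:pbw}) and (\ref{eq:comm}) hold for $\hH$, with $\cO$ in place of $\C[\h]$. Let $\ep_p \in \cO$ be the identity element of $\cO_p$, and set $\ep = \ep_b$. These are orthogonal idempotents with sum $1$, and $w \ep_p w^{-1} = \ep_{wp}$. Thus $\ep$ commutes with $W_b$, while $\ep w \ep = 0$ for $w \notin W_b$.

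\begin{lem}\label{lem:base}
\textup{(i)} We have $R' = \cO_b^{W_b}$, and $r \mapsto r\ep$ is an isomorphism $R \rightarrow R'$.

\textup{(ii)} The centres of $\hH$ and $\hH'$ are $\hZ$ and $\hZ'$.
\end{lem}

\begin{proof}
(i) Averaging over $W$ shows that $R = \cO^W$, and likewise $R' = \cO_b^{W_b}$. Since $W$ permutes the factors of $\cO$ transitively, projection onto $\cO_b$ identifies $\cO^W$ with $\cO_b^{W_b}$.

(ii) If $a_1, \dots, a_k$ generate the algebra $H$, then $Z$ is the kernel of the $\C[\h]^W$-linear map $H \rightarrow H^k$, $a \mapsto ([a,a_i])_i$. Flat base change preserves kernels. The same applies to $H'$.
\end{proof}

\subsection{The corner algebra}

The following lemma is the key to the proof.

\begin{lem}\label{lem:block}
Let $p \neq q$ be points of $W \cdot b$. If $y \in \h$ is orthogonal to $p - q$, then $\ep_p \, y \, \ep_q = 0$.
\end{lem}

\begin{proof}
Since $\ep_p \ep_q = 0$, formula (\ref{eq:comm}) gives
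\begin{displaymath}
\ep_p \, y \, \ep_q = \ep_p \, [y,\ep_q] \, \ep_q = \sum_{s \in \cS} \alpha_s(y) \, D_s(\ep_q) \, \ep_p \, s \, \ep_q .
\end{displaymath}
If $sq \neq p$, then $\ep_p s \ep_q = 0$. If $sq = p$, then $p - q = (s-1)q$ is a non-zero multiple of $\alpha_s^\vee$, so $\alpha_s(y) = 0$ by (\ref{eq:perp}).
\end{proof}

\begin{thm}\label{thm:corner}
There is an algebra isomorphism $\varphi : \hH' \rightarrow \ep \hH \ep$ such that
\begin{displaymath}
\varphi(f) = f, \qquad \varphi(w) = w \ep, \qquad \varphi(y) = \ep y \ep \qquad (f \in \cO_b, \ w \in W_b, \ y \in \h).
\end{displaymath}
\end{thm}

\begin{proof}
We check that the elements $x\ep$, $w\ep$ and $\ep y \ep$ satisfy the relations of $H'$. As $\ep$ commutes with $\h^*$ and $W_b$, the $x \ep$ commute with each other, conjugation by $w \ep$ has the required effect, and
\begin{displaymath}
[\ep y \ep, x \ep] = \ep [y,x] \ep = \sum_{s \in \cS \cap W_b} \bc(s) \, \alpha_s(y) \, x(\alpha_s^\vee) \, s \ep .
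\end{displaymath}
For the remaining relation, insert $1 = \sum_p \ep_p$ between $y$ and $y'$ to get
\begin{displaymath}
(\ep y \ep)(\ep y' \ep) = \ep y y' \ep - \sum_{p \neq b} (\ep y \ep_p)(\ep_p y' \ep) .
\end{displaymath}
The first term on the right is symmetric in $y$ and $y'$. By Lemma \ref{lem:block}, the term indexed by $p$ is a bilinear function of the images of $y$ and $y'$ in $\h / (p-b)^\perp$. This space is one dimensional, so that term is symmetric too. Hence $\ep y \ep$ and $\ep y' \ep$ commute.

We obtain a homomorphism $H' \rightarrow \ep \hH \ep$. It extends $R'$-linearly to $\hH'$, because $R' = R \ep$ is central in $\ep \hH \ep$. To see that the extension $\varphi$ is bijective, filter $\hH$ and $\hH'$ by degree in $\Sym \h$. By (\ref{eq:pbw}) and (\ref{eq:comm}), $\operatorname{gr} \hH = (\cO \otimes \Sym \h) \rtimes W$, where $\cO \otimes \Sym \h$ is commutative. Since $\ep$ has degree zero,
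\begin{displaymath}
\operatorname{gr} (\ep \hH \ep) = \ep (\operatorname{gr} \hH) \ep = (\cO_b \otimes \Sym \h) \rtimes W_b = \operatorname{gr} \hH' .
\end{displaymath}
The map $\varphi$ is filtered and $\operatorname{gr} \varphi$ is the identity on generators, so $\varphi$ is an isomorphism.
\end{proof}

\section{The Etingof-Ginzburg sheaf}\label{sec:sheaf}

Put $X_{\bc}(W) = \Spec Z$, and let $\pi_W : X_{\bc}(W) \rightarrow \h/W$ be given by the inclusion $\C[\h]^W \subseteq Z$. The scheme-theoretic fibres in (\ref{eq:intro}) are
\begin{displaymath}
\pi_W^{-1}(b) = \Spec Z / \mathfrak{m}(b) Z, \qquad \pi_{W_b}^{-1}(0) = \Spec Z' / \mathfrak{n}(0) Z' .
\end{displaymath}

\begin{cor}\label{cor:geo}
The formula $\psi(z) = \varphi^{-1}(z \ep)$ defines an isomorphism $\psi : \hZ \rightarrow \hZ'$ with $\psi(R) = R'$. Followed by $\tau$, it induces an isomorphism of schemes $\Phi : \pi_W^{-1}(b) \rightarrow \pi_{W_b}^{-1}(0)$.
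\end{cor}

\begin{proof}
For each $p \in W \cdot b$ choose $w_p \in W$ with $w_p b = p$. The elements $w_p \ep w_q^{-1}$ form a full set of matrix units in $\hH$. So $\hH$ is a matrix algebra over $\ep \hH \ep$, and $z \mapsto z \ep$ is an isomorphism between their centres. The first claim now follows from Lemma \ref{lem:base} and Theorem \ref{thm:corner}. An isomorphism of local rings matches their maximal ideals, so (\ref{eq:fibre}) and (\ref{eq:tau}) give isomorphisms
\begin{displaymath}
Z / \mathfrak{m}(b) Z \stackrel{\psi}{\longrightarrow} Z' / \mathfrak{n}(b) Z' \stackrel{\tau}{\longrightarrow} Z' / \mathfrak{n}(0) Z' .
\end{displaymath}
We take their composite to be $(\Phi^*)^{-1}$.
\end{proof}

\begin{defn}
The \textit{Etingof-Ginzburg sheaf} $\cR[W]$ is the sheaf on $X_{\bc}(W)$ associated to the $Z$-module $H \e$. The group $W$ acts trivially on $X_{\bc}(W)$, and on $\cR[W]$ by left multiplication.
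\end{defn}

\begin{thm}\label{thm:main}
The $W$-equivariant sheaves
\begin{displaymath}
\Phi_* \left( \cR[W]|_{\pi_W^{-1}(b)} \right) \qquad \textrm{and} \qquad \Ind_{W_b}^{W} \cR[W_b]|_{\pi_{W_b}^{-1}(0)}
\end{displaymath}
on $\pi_{W_b}^{-1}(0)$ are isomorphic.
\end{thm}

\begin{proof}
The group $W$ permutes the summands of the $\hZ$-module $\hH \e = \bigoplus_p \ep_p \hH \e$ as it permutes the points $p$. Hence $\hH \e = \Ind_{W_b}^W \ep \hH \e$.

Let $N = |W/W_b|$. Then
\begin{displaymath}
N \, \ep \e \ep = \ep \e', \qquad N \, \e \ep \e = \sum_p \e \ep_p \e = \e .
\end{displaymath}
Together with $\e \ep \e' = \e \ep$, these identities show that right multiplication by $\e$ and right multiplication by $N \ep$ are mutually inverse maps between $\ep \hH \ep \e' = \varphi(\hH' \e')$ and $\ep \hH \e$. Both commute with left multiplication by $W_b$ and by $\hZ$. Therefore
\begin{equation}\label{eq:formal}
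\Ind_{W_b}^W \hH' \e' \longrightarrow \hH \e, \qquad w \otimes a \mapsto w \, \varphi(a) \, \e,
\end{equation}
is a $W$-equivariant bijection, under which the action of $z \in \hZ$ on the target corresponds to that of $\psi(z)$ on the source. Reduce (\ref{eq:formal}) modulo the maximal ideal of $R \simeq R'$ and apply $\tau$, which fixes $W_b$. The result is a $W$-equivariant isomorphism
\begin{displaymath}
\Ind_{W_b}^W \left( H' \e' / \mathfrak{n}(0) H' \e' \right) \simeq H \e / \mathfrak{m}(b) H \e
\end{displaymath}
of $Z' / \mathfrak{n}(0) Z'$-modules, the action on the right-hand side being through $\Phi^*$. These are the global sections of the two sheaves, and $\pi_{W_b}^{-1}(0)$ is affine.
\end{proof}

This proves the theorem of the introduction. The next remark serves only to match our choice of $\Phi$ with Bellamy's.

\begin{rem}\label{rem:compare}
Let $g : \h \rightarrow \cO_b$ be a $W_b$-equivariant linear map. Then $y \mapsto y + g(y)$ defines an automorphism $\gamma$ of $\hH'$ fixing $\cO_b$ and $W_b$, with inverse given by $-g$. Indeed, the only relation that is not immediate asks that
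\begin{displaymath}
[y, g(y')] = \sum_{s \in \cS \cap W_b} \alpha_s(y) \, D_s(g(y')) \, s
\end{displaymath}
be symmetric in $y$ and $y'$. If $y' \in \ker \alpha_s$, then $s$ fixes $g(y')$ and so $D_s(g(y')) = 0$. Each summand is thus bilinear on the line $\h / \ker \alpha_s$, hence symmetric. The proofs of Corollary \ref{cor:geo} and Theorem \ref{thm:main} do not use the value of $\varphi(y)$, so they apply unchanged to $\varphi \circ \gamma$.

The map of \cite{B1} is the one obtained from
\begin{displaymath}
g(y) = \sum_{s \in \cS \setminus W_b} \kappa_s \, \frac{\alpha_s(y)}{\alpha_s},
\end{displaymath}
where $\kappa_s$ is the conjugation invariant constant written $2c_s/(1 - \lambda_s)$ in \cite[Theorem 3.2]{BE}. To see this we unwind its definition. Identify $\hH'$ with the completion of $H'$ at $0$ by $\tau$. The map $\theta$ of \cite{BE} lets $\hH$ act on the $W_b$-equivariant functions $F : W \rightarrow \hH'$ by
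\begin{gather*}
(uF)(w) = F(wu), \qquad (xF)(w) = w(x) F(w) \qquad (u \in W, \ x \in \h^*), \\
(yF)(w) = w(y) F(w) + \sum_{s \in \cS \setminus W_b} \kappa_s \, \frac{\alpha_s(wy)}{\alpha_s} \, \bigl( F(sw) - F(w) \bigr) \qquad (y \in \h).
\end{gather*}
Here $\ep$ acts as the projection onto the functions supported on $W_b$, which form a copy of $\hH'$ via $F \mapsto F(1)$. On this copy $\cO_b$ and $W_b$ act by left multiplication, and $\ep y \ep$ acts by $y - g(y)$. So the restriction of $\theta$ to $\ep \hH \ep$ is $(\varphi \circ \gamma)^{-1}$, and for $z \in Z$ the central element $\theta(z)$ is the scalar $z' = (\varphi \circ \gamma)^{-1}(z \ep)$. The induced map of spherical subalgebras therefore sends $z \e$ to $z' \e'$. In \cite[Corollary 3.3]{B1}, $(\Phi^*)^{-1}$ is defined by reducing this map to the fibres, so it sends the class of $z$ to that of $z'$, as claimed.
\end{rem}

\begin{example}
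Let $W = S_n$ act on $\h = \C^n$, and suppose that the distinct coordinates of $b$ occur with multiplicities $n_1, \dots, n_k$. After reordering the coordinates, $W_b = S_{n_1} \times \dots \times S_{n_k}$ and $H'$ is the tensor product of the algebras $H_{0,\bc}(S_{n_i})$. Its centre and the module $H' \e'$ decompose accordingly. Thus $\Phi$ identifies $\pi_{S_n}^{-1}(b)$ with $\prod_i \pi_{S_{n_i}}^{-1}(0)$, and Theorem \ref{thm:main} becomes
\begin{displaymath}
\Phi_* \left( \cR[S_n]|_{\pi_{S_n}^{-1}(b)} \right) \simeq \Ind_{S_{n_1} \times \dots \times S_{n_k}}^{S_n} \left( \cR[S_{n_1}]|_{\pi_{S_{n_1}}^{-1}(0)} \boxtimes \dots \boxtimes \cR[S_{n_k}]|_{\pi_{S_{n_k}}^{-1}(0)} \right),
\end{displaymath}
which is the factorization predicted in \cite[11.27]{EG}.
\end{example}

\end{document}
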